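\documentclass[letterpaper,11pt]{article}
\usepackage{times,amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vertex}{vert}
\DeclareMathOperator{\supp}{supp}
\newtheorem{thm}{Theorem}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\begin{center}
\LARGE The Projected Faces Property and Basic Solutions.
\\[\baselineskip]
\large Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Margot (1994) showed that two polytopes can be glued by combining their linear descriptions, provided that their faces project onto faces. Conforti and Pashkovich (2013) proved the converse, and so characterized this ``projected faces property''.

We give a short direct proof of their characterization. Each direction is one application of the fact that a vertex is determined by its tight inequalities. No dimension count, maximal counterexample or Radon partition is needed.

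The same proof yields Margot's composition theorem, with one hypothesis removed, and the equivalence with the affinely generated polyhedral relations of Kaibel and Pashkovich (2011).
\end{abstract}

\section{Introduction}

Margot~\cite{FM} introduced the projected faces property as a tool for assembling extended formulations from smaller pieces. Conforti and Pashkovich~\cite{CP} showed that it is exactly the condition under which his construction always works. The purpose of this paper is to simplify the proof of their theorem.
\smallskip

Let $P\subseteq\R^n\times\R^d$ be a polytope with vertex set $\vertex(P)$, and let $p$ be the projection onto $\R^n$. The pair $(P,p)$ has the \emph{PF-property} if $p(F)$ is a face of $p(P)$ whenever $F$ is a face of $P$. The \emph{fiber} over a point $u\in p(P)$ is the polytope
\[
P[u]:=\{z\in P:\ p(z)=u\}\,.
\]
Apart from the fact that a polytope is the convex hull of its vertices, our tools are the following textbook descriptions of faces and vertices, see~\cite{Br},~\cite{SC}.
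\begin{itemize}
\item[(F)] A convex subset $G$ of a polytope $K$ is a face if and only if, whenever $G$ contains a convex combination of points of $K$ with positive coefficients, it contains each of these points.
\item[(V)] Let $z$ be a vertex of a polytope $K$ given by linear equations and inequalities. If all inequalities that are tight at $z$ are tight at $z'\in K$, then $z'=z$.
\end{itemize}
By (F), the fiber over a vertex of $p(P)$ is a face of $P$. Hence
\begin{equation}\label{eq:vertex}
P[s]=\conv\{v\in\vertex(P):\ p(v)=s\}\qquad\text{for } s\in\vertex(p(P))\,.
\end{equation}

Margot's construction starts from nonempty polytopes $P_1\subseteq\R^{n_1}\times\R^{d_1}$ and $P_2\subseteq\R^{n_2}\times\R^{d_2}$, in variables $(\alpha,x)$ and $(\beta,y)$, and from a \emph{composition rule} $f:\R^{n_1}\times\R^{n_2}\to\R^n\cup\{\infty\}$, where $n$ is arbitrary. Subscripts of $p$ will list the variables that a projection keeps. Put
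\begin{align*}
P_f&:=\conv\{(f(\alpha,\beta),x,y):\ (\alpha,x)\in\vertex(P_1),\ (\beta,y)\in\vertex(P_2)\}\,,\\
P_3&:=\conv\{(f(\alpha,\beta),\alpha,\beta):\ \alpha\in\vertex(p_\alpha(P_1)),\ \beta\in\vertex(p_\beta(P_2))\}\,,\\
Q&:=\{(\gamma,\alpha,x,\beta,y):\ (\alpha,x)\in P_1,\ (\beta,y)\in P_2,\ (\gamma,\alpha,\beta)\in P_3\}\,,
\end{align*}
where pairs with $f(\alpha,\beta)=\infty$ are omitted. The question is whether $Q$ is an extension of the composed polytope $P_f$. Call $f$ \emph{admissible} if $p_\gamma$ maps $\vertex(P_3)$ into $\vertex(p_\gamma(P_3))$.

\begin{thm}\label{thm:composition}
If $(P_1,p_\alpha)$ and $(P_2,p_\beta)$ have the PF-property, then for every composition rule $f$
\begin{enumerate}[a)]
\item $p_{\gamma,x,y}(Q)=P_f$,
\item the pair $(Q,p_{\gamma,\alpha,\beta})$ inherits the PF-property.
\end{enumerate}
Conversely, if a) holds for every admissible $f$, then $(P_1,p_\alpha)$ and $(P_2,p_\beta)$ have the PF-property.
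\end{thm}

For admissible $f$, the first half is Margot's theorem as stated in~\cite[Theorem~1]{CP}. The converse is due to Conforti and Pashkovich. Both halves rest on a characterization of the PF-property, which is the main theorem of~\cite{CP} and is Theorem~\ref{thm:main} below. Glued polytopes were later studied by Kolman, Kouteck\'y and Tiwary~\cite{KKT}, and Kharoof and Okay~\cite{KO} use (V) to recognize vertices of fiber products. We know of no proof of the full characterization other than the one in~\cite{CP}.
\smallskip

Section~\ref{sec:example} shows the idea on a small example, and Section~\ref{sec:main} contains the whole proof of the characterization. We derive Theorem~\ref{thm:composition} in Section~\ref{sec:composition} and the equivalence with the polyhedral relations of~\cite{KP} in Section~\ref{sec:relations}.

\section{A Stable Set Polytope without the PF-Property}\label{sec:example}

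Following~\cite[Remark~2]{CP}, take the stable set polytope of a path on three nodes, with the middle node listed last:
\[
P=\conv\{(0,0,0),\,(1,0,0),\,(0,1,0),\,(1,1,0),\,(0,0,1)\}\,.
\]
Its projection on the first two coordinates is the unit square. The edge $F$ between $(1,1,0)$ and $(0,0,1)$ projects onto a diagonal, so the PF-property fails.

The midpoint $z$ of $F$ lies over the center of the square. The ways of writing the center as a convex combination of the four corners form a segment, whose two ends are supported on the two diagonals. One of these supports, $S=\{(1,0),(0,1)\}$, is not contained in $p(F)$, and it certifies the failure: $z$ lies over $\conv(S)$, but is not a convex combination of vertices lying over $S$. We will see that such a certificate can always be read off a vertex of the polytope of convex representations.

\section{A Short Proof of the Characterization}\label{sec:main}

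The equivalence below is~\cite[Theorem~5]{CP}, and its ``only if'' part goes back to~\cite{FM}. We obtain~\eqref{eq:sum} along the way and record it for later use. Sums of sets are Minkowski sums.

\begin{thm}\label{thm:main}
Let $P\subseteq\R^n\times\R^d$ be a polytope and $V:=\vertex(p(P))$. Then $(P,p)$ has the PF-property if and only if
\begin{equation}\label{eq:main}
\{z\in P:\ p(z)\in\conv(S)\}=\conv\{v\in\vertex(P):\ p(v)\in S\}
\end{equation}
for all $S\subseteq V$. In this case, every convex combination $u=\sum_i\lambda_iu_i$ of points of $p(P)$ satisfies
\begin{equation}\label{eq:sum}
P[u]=\sum_i\lambda_iP[u_i]\,.
\end{equation}
\end{thm}

\begin{proof}
In both \eqref{eq:main} and \eqref{eq:sum}, the inclusion $\supseteq$ always holds by convexity.
\medskip

Part ``only if'': We first prove \eqref{eq:sum}, where we may assume that all $\lambda_i$ are positive. It suffices to show that the right side contains each vertex $z$ of $P[u]$. Fix a linear description of $P$, and let $F$ be the face of $P$ defined by the inequalities tight at $z$. The face $p(F)$ contains $u$, so by (F) each $u_i$ is the projection of some $z_i\in F$. Then $\sum_i\lambda_iz_i$ lies in $P[u]$ and in $F$. By (V), applied to $P[u]$, it equals $z$. This proves \eqref{eq:sum}. Taking the $u_i$ in $S$ and using \eqref{eq:vertex} gives \eqref{eq:main}.
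\medskip

Part ``if'': Let $F$ be a face of $P$, let $z\in F$, and consider the polytope
\[
\Lambda:=\Big\{\lambda\in\R^V:\ \lambda\ge0,\ \sum_{s\in V}\lambda_s=1,\ \sum_{s\in V}\lambda_s\,s=p(z)\Big\}\,.
\]
We claim that for every $\lambda\in\Lambda$ the set $\supp(\lambda):=\{s\in V:\lambda_s>0\}$ is contained in $p(F)$. It suffices to check this when $\lambda$ is a vertex of $\Lambda$. By \eqref{eq:main} with $S=\supp(\lambda)$, the point $z$ is a convex combination, with positive coefficients, of vertices of $P$ that project into $S$. By (F) they all lie in $F$. Projecting this combination gives a point $\mu\in\Lambda$ with $\supp(\mu)\subseteq\supp(\lambda)\cap p(F)$. By (V), applied to $\Lambda$, we have $\mu=\lambda$, and the claim follows.

Now let $p(z)=\sum_it_iu_i$ be a convex combination of points of $p(P)$ with positive coefficients. Expanding each $u_i$ as a convex combination of $V$ gives a point of $\Lambda$. By the claim, every vertex used in these expansions lies in $p(F)$, and hence so does every $u_i$. Since $z\in F$ was arbitrary, $p(F)$ is a face by (F).
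\end{proof}

\begin{remark}\normalfont
The ``if'' part in~\cite{CP} chooses a maximal face violating the PF-property. It shows that the projection of this face has full dimension, using a lemma on projections of facets and the fact that the faces covering a proper face affinely span $P$. It then applies Radon's theorem, and checks separately that vertices project to vertices. From that proof we keep only the step that restricts \eqref{eq:main} to $F$. The rest is replaced by the reduction to vertices of $\Lambda$, that is, to basic solutions. This reduction is itself a standard device, see e.g.~\cite[Lemma~3.17]{BKMN}.

Our ``only if'' part is a variant of the one in~\cite{CP}, which examines a vertex of the left side of \eqref{eq:main} rather than of one fiber. Identities such as \eqref{eq:sum} are familiar from the theory of fiber polytopes~\cite{BS}.
\end{remark}

\section{Linear Descriptions of Composed Polytopes}\label{sec:composition}

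Identity \eqref{eq:sum} lets us decompose a point of $P_1$ and a point of $P_2$ with the same coefficients. This is all that gluing requires, so admissibility plays no role.

\begin{proof}[Proof of Theorem~\ref{thm:composition}]
a) By the PF-property, the vertices of $P_1$ and $P_2$ project to vertices. So each point generating $P_f$ lifts to $Q$, and $P_f\subseteq p_{\gamma,x,y}(Q)$.

For the other inclusion, take $(\gamma,\alpha,x,\beta,y)\in Q$ and write $(\gamma,\alpha,\beta)=\sum_i\lambda_i(\gamma_i,\alpha_i,\beta_i)$ as a convex combination of the points generating $P_3$. By \eqref{eq:sum},
\[
(\alpha,x)=\sum_i\lambda_i(\alpha_i,x_i)\quad\text{and}\quad(\beta,y)=\sum_i\lambda_i(\beta_i,y_i)
\]
for some $(\alpha_i,x_i)\in P_1$ and $(\beta_i,y_i)\in P_2$. By \eqref{eq:vertex}, the product $P_1[\alpha_i]\times P_2[\beta_i]$ is the convex hull of the pairs formed by a vertex of $P_1$ over $\alpha_i$ and a vertex of $P_2$ over $\beta_i$. As $\gamma_i=f(\alpha_i,\beta_i)$, each $(\gamma_i,x_i,y_i)$ lies in $P_f$, and therefore so does $(\gamma,x,y)$.
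\smallskip

b) We have $p_{\gamma,\alpha,\beta}(Q)=P_3$. A nonempty face of $Q$ arises by making some inequalities tight, that is, by replacing $P_1,P_2,P_3$ in the definition of $Q$ with faces $F_1,F_2,F_3$. Its projection is
\[
\{(\gamma,\alpha,\beta)\in F_3:\ \alpha\in p_\alpha(F_1),\ \beta\in p_\beta(F_2)\}\,.
\]
Since $F_3$, $p_\alpha(F_1)$ and $p_\beta(F_2)$ are faces of $P_3$, $p_\alpha(P_1)$ and $p_\beta(P_2)$, this set is a face of $P_3$ by (F).
\smallskip

For the converse, let $S\subseteq\vertex(p_\alpha(P_1))$. Put $f(\alpha,\beta):=\alpha$ if $\alpha\in S$, and $f(\alpha,\beta):=\infty$ otherwise. Then $P_3=\{(\alpha,\alpha):\alpha\in\conv(S)\}\times p_\beta(P_2)$, so $f$ is admissible, and a) reads
\[
\{(\alpha,x)\in P_1:\alpha\in\conv(S)\}\times P_2=\conv\{(\alpha,x)\in\vertex(P_1):\alpha\in S\}\times P_2\,.
\]
As $P_2$ is nonempty, this is \eqref{eq:main} for $P_1$ and $S$. By Theorem~\ref{thm:main}, $(P_1,p_\alpha)$ has the PF-property. The argument for $P_2$ is symmetric.
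\end{proof}

\section{Polyhedral Relations and Affine Generators}\label{sec:relations}

Kaibel and Pashkovich~\cite{KP} call a nonempty polytope $P\subseteq\R^n\times\R^d$ an \emph{affinely generated polyhedral relation} if there are affine maps $\rho_1,\ldots,\rho_t:\R^n\to\R^d$ with
\begin{equation}\label{eq:generated}
P[u]=\conv\{(u,\rho_1(u)),\ldots,(u,\rho_t(u))\}\qquad\text{for all }u\in p(P)\,.
\end{equation}
The next result is~\cite[Theorem~9]{CP}. The proof there treats the relative interior of $p(P)$ by a dimension count and the boundary by continuity. With \eqref{eq:sum}, all points can be handled at once.

\begin{thm}\label{thm:relations}
A nonempty polytope $P\subseteq\R^n\times\R^d$ has the PF-property with respect to $p$ if and only if it is an affinely generated polyhedral relation.
\end{thm}

\begin{proof}
Let $V:=\vertex(p(P))$.
\medskip

Part ``only if'': Call a linear function $c$ on $\R^n\times\R^d$ \emph{generic} if it is injective on $\vertex(P)$. By \eqref{eq:vertex}, a generic $c$ has a unique maximizer $v_s\in\vertex(P)$ on $P[s]$ for each $s\in V$. By \eqref{eq:sum}, for every convex combination $u=\sum_{s\in V}\lambda_s\,s$, the unique maximizer of $c$ on $P[u]$ is
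\[
\sigma_c(u):=\sum_{s\in V}\lambda_sv_s\,.
\]
In particular, this point does not depend on the representation of $u$. So $\sigma_c$ is well defined on $p(P)$ and preserves convex combinations. It therefore extends to an affine map $u\mapsto(u,\rho(u))$ on $\R^n$.

Only finitely many maps $\sigma_c$ occur, because each is determined by the vertices $v_s$. Fix one extension of each. A vertex of a fiber $P[u]$ is the unique maximizer on $P[u]$ of all $c$ in a nonempty open set, hence of some generic $c$. It then equals $\sigma_c(u)$, and \eqref{eq:generated} follows.
\medskip

Part ``if'': Let $S\subseteq V$, and let $z\in P$ project to a convex combination $u=\sum_{s\in S}\lambda_s\,s$. By \eqref{eq:generated}, for suitable convex coefficients $\mu_j$,
\[
z=\sum_j\mu_j\,(u,\rho_j(u))=\sum_j\sum_{s\in S}\mu_j\lambda_s\,(s,\rho_j(s))\,,
\]
and $(s,\rho_j(s))\in P[s]$. Together with \eqref{eq:vertex} this gives \eqref{eq:main}, so Theorem~\ref{thm:main} applies.
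\end{proof}

The computation in the ``if'' part is the one used in~\cite{KP} and~\cite{CP}. The idea of representing a set-valued map that satisfies \eqref{eq:sum} by exposed affine selections is known in set-valued analysis, see Gorokhovik~\cite{Go}.

\end{document}
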